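# The classification of subfactors with index at most 5⅓

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subfactor standard invariants have been classified up to index $5\frac14$. We extend the classification to index $5\frac13$. Exactly one nontrivial standard invariant occurs in the new range. It has index $\frac12(7+\sqrt{13})$ and comes from an even part of the Haagerup subfactor.

## 1. Introduction

Several of the most unusual known fusion categories were found by listing all subfactors below a given index. Haagerup began this search [H], which later reached index 5 (see [JMS]). The furthest complete classification is that of Afzaly, Morrison and Penneys [AMP], to index $5\frac14$.

They proposed $5\frac13$ as the next target. The indices of 4-spokes accumulate there, so two-parameter families of graphs must be handled. They also left open a weed above index $5.27$ and a candidate at index about $5.3234$. We settle all cases in this range.

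**Theorem.** *Apart from the $A_\infty$ and $A_\infty^{(1)}$ standard invariants, exactly one subfactor standard invariant has index in $(5\frac14,5\frac13]$.* (See Theorem A.)

## 2. Background

### 2.1 Notation

Let $\mathcal P$ be an irreducible subfactor planar algebra, other than Temperley–Lieb–Jones (TL), with index $N=\delta^2\in(\frac{21}4,\frac{16}3]$ and principal graphs $\Gamma_\pm$. Write $\delta=q+q^{-1}$ with $q>1$. We use the following notation.

- $X$ is the generating bimodule or its dual, as the shading requires.
- $f^{(k)}$ is the Jones–Wenzl projection, of dimension $[k+1]$, and $E_k$ is the unnormalized Jones projection.
- $F$ is the one-click rotation.
- $n$ is least with $\mathcal P_n\ne TL_n$, and $W=\mathcal P_n\ominus TL_n$.
- A vertex $v$ has dimension $d(v)$ and *size* $|v|=d(v)/[n]$.

Put
$$r_k=\frac{[k]}{[k+1]},\quad \varphi=\frac{\delta}{N-2},\quad \epsilon=\frac1{[n]},\quad S=\frac{[n+1]}{[n]},\quad M=\frac{[n+2]}{[n]}=\delta S-1=S^2-\epsilon^2 .$$
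The $r_k$ and $\varphi$ decrease with $\delta$. The numbers $S$, $M$, $S/\delta$, $M/N$ increase with $\delta$ and decrease with $n$, and $S>q$, $M>q^2$. Our decimal bounds follow by substituting endpoint values.

| $N$ | $\delta$ | $q$ | $r_1$ | $r_2$ | $r_3$ | $r_4$ | $\varphi$ | $[4]$ | $[6]$ | $[8]$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 21/4 | 2.29129 | 1.70466 | .43644 | .53913 | .57072 | .58121 | .70501 | 7.447 | 21.910 | 63.76 |
| 16/3 | 2.30940 | 1.73205 | .43301 | .53294 | .56292 | .57258 | .69282 | 7.698 | 23.351 | 70.14 |

### 2.2 Known obstructions

**Fact 2.1** [J1]. A dimension less than 2 equals $2\cos(\pi/k)$ for some $k\ge3$.

A graph is *stable at depth $k$* if its edges between depths $k$ and $k+1$ are pairwise disjoint.

**Fact 2.2** ([Po], [BP, Theorems 1.2, 1.3]). Let $k\ge n$. If both graphs are stable at depth $k$, or one is stable at depths $k$ and $k+1$, then both are finite and stable at all depths greater than $k$.

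**Fact 2.3.** Suppose the depth is finite. Let $D$ be the sum of $d(v)^2$ over the even (equivalently, odd) vertices of one graph.

1. The field $\mathbb Q(N)$ is abelian [ENO, Corollary 8.53].
2. $D$ is a *d-number*: its Galois conjugates generate the same ideal [O1].
3. If $\mu$ is the coefficient of $1$ in a spectral projection of $X\bar X$ in the fusion algebra, then $D\mu$ is an algebraic integer. Indeed, $\mu$ is a sum of reciprocals of formal codegrees, and these divide $D$ [O2, Corollary 2.14].

**Fact 2.4** [M]. Suppose the graph pair agrees with the Haagerup pair through depth 5. In the graph where the depth 5 vertices have different neighbours at depth 4, they have a common neighbour at depth 6, unless the pair is the Haagerup pair.

**Fact 2.5** ([Sc, p. 41]; see [AMP, §7]). If both graphs are the same 4-spoke, its arm lengths are $(1,2,2,5)$, $(j,j,k,k)$, $(j,j+2,j+2,j+2)$, $(j,j+1,j+1,j+i)$ with $1\le i\le3$, or $(j,j+1,j+2,j+i)$ with $2\le i\le4$.

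## 3. The main theorem

The rank four even part $\mathcal H_1$ of the Haagerup subfactor has an object $\eta$ of dimension $\frac12(1+\sqrt{13})$ [AH, GS].

**Theorem A.** *The only subfactor standard invariant with index in $(5\frac14,5\frac13]$, besides $A_\infty$ and $A_\infty^{(1)}$, is the planar algebra generated by $\eta\in\mathcal H_1$. It is self-dual, has depth 5, and has index $\frac12(7+\sqrt{13})$.*

With [AMP], this gives exactly 16 nontrivial standard invariants with index in $(5,5\frac13]$. The object $\eta$ is well known. What is new is the uniqueness of its planar algebra and the absence of any other.

The proof has three main ingredients.

1. We follow left and right tensoring together and track dimensions from the start. This replaces computer enumeration of graphs.
2. Reducing one cubic tangle in two ways determines the rotational eigenvalue at a triple point with a univalent vertex.
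3. Ramification and formal codegrees eliminate the infinite families that remain.

### 3.1 The future

The natural goal is a classification for all indices below 6, and we do not reach it. Above $5\frac13$, more graphs survive our dimension estimates.

**Question.** Is the next nontrivial index $\frac12(7+\sqrt{17})$, the index of the subfactor constructed in [AG]?

### 3.2 Proof of the main theorem

Every reducible standard invariant with index in $(4,3+2\sqrt2)$ is $A_\infty^{(1)}$ [AMP, Lemma 3.2]. No exactly 1-supertransitive one has index in $(3+\sqrt5,3+2\sqrt2)$ [LMP]. So we may take $\mathcal P$ as in §2.1, with $n\ge3$.

The object $f^{(n+1)}$ consists of $\dim W$ copies of $f^{(n-1)}$ and of vertices of depth $n+1$. The latter therefore have total size $M-\dim W$, counted with multiplicity. Since $M<3.11$, we have $\dim W\le3$.

Suppose $\dim W=3$. A vertex of depth $n+1$ has size at least $1/N>.18$, so there are none. Then $a=n+1$ satisfies
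$$[a+1]=3[a-1].\tag{$E_a$}$$
The solutions for $a=4,5$ are $N=3+\sqrt5$ and $\delta^2=\delta+3$. Proposition 9.3 excludes $a\ge6$. For $a=5$ we get $D=17\delta+24$, which Lemma 9.1 excludes.

The case $\dim W=2$ is ruled out in §7. Suppose $\dim W=1$. If no vertex at depth $n+1$ has two edges to depth $n$, then §§5 and 6 give a contradiction. Otherwise §8 shows that $\mathcal P$ is the planar algebra of $\eta$, and verifies its stated properties. ∎

## 4. Combinatorics of graph pairs

Let $v,y$ have depths $k,k+1$. If $y\subset v\otimes X$, we call $v$ a *prefix* of $y$ and $y$ a *child* of $v$. If $y\subset X\otimes v$, we call $v$ a *suffix* of $y$; it lies in the other graph. Duality exchanges prefixes and suffixes. A *leaf* is a vertex without children.

A vertex of depth $k$ is *thin* if it occurs once in $X^{\otimes k}$. It then has one prefix and one suffix, and we identify it with its projection. Taking prefixes and suffixes repeatedly assigns to it a *word* of length $k-n+1$ in the vertices of depth $n$. We name a vertex by its word when this is unambiguous.

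Let $R(v)d(v)$ be the total dimension of the children of $v$, with edge multiplicities.

### 4.1 Ratios and overlaps

Mark some edges at a vertex $y$, by default those to its prefixes. The *ratio* $\rho$ of $y$ is $d(y)$ divided by the sum of the dimensions at the far ends of the marked edges.

**Lemma 4.1.**

(a) If all edges are marked, then $\rho=r_1$. Otherwise $\rho\ge r_2$.

(b) If an unmarked edge leads to a vertex which is not univalent, then $\rho\ge r_3$. If two edges are unmarked, then $\rho\ge\varphi$. If both hold, then $\rho>.744$.

(c) If $\rho\le1/q$, then $\rho=r_k$ and $y$ is the first of the $k$ vertices of a finite arm.

(d) A graph is stable at any depth where all its vertices are thin with ratio less than $\varphi$.

*Proof.* We have $1/\rho=\delta-\sum d(y')/d(y)$, summed over the unmarked edges $yy'$. Iterating gives (a) and (b).

In (c) there is at most one unmarked edge, and again $d(y')/d(y)\le1/q$. Dimensions decrease geometrically, so the arm ends.

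In (d), the smallest prefix $v$ of a non-thin child would have $R(v)\ge2r_1$, and hence ratio at least $\varphi$. ∎

We call $(0,r_1)\cup(r_1,r_2)$ *the gap*. No ratio lies in it.

Now suppose all vertices of depth $k\ge n$ are thin. For $v,w$ of depth $k$ in opposite graphs, write $v\to w$ if the suffix of $v$ is the prefix of $w$. The arrow is *one-way* if $w\not\to v$. Let $m(v,w)$ count the vertices with prefix $v$ and suffix $w$, with edge multiplicities. Put
$$t(v,w)=\operatorname{Tr}\big(z(v\otimes1)(1\otimes w)\big)/[n]\ge0,$$
where $z$ is the central projection onto the summands of depth $k+1$.

**Lemma 4.2.**

(a) $m(v,w)-m(w,v)=1_{v\to w}-1_{w\to v}$.

(b) $\sum_wt(v,w)=R(v)|v|$, and $t(v,w)=0$ unless $v\to w$. Each prefix of a vertex has an arrow to one of its suffixes, and each suffix receives such an arrow.

(c) If $v\to w$ and $u$ is the suffix of $v$, then $t(v,w)\le|v||w|/|u|$, with equality for a one-way arrow. This only requires $v,w$ to be thin.

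*Proof.* Part (a) is Frobenius reciprocity, $\operatorname{Hom}(vX,Xw)\cong\operatorname{Hom}(Xv,wX)$.

On the middle $k-1$ strands, $v\otimes1$ lies under the suffix of $v$, and $1\otimes w$ lies under the prefix of $w$. So their product vanishes unless $v\to w$. Since $\sum_wz(1\otimes w)=z$, this gives (b).

If $v\to w$, capping the outer strands shows that the product has trace $d(v)d(w)/d(u)$. Under $1-z$, the two projections are copies of the prefix of $v$ and the suffix of $w$. They are orthogonal unless $w\to v$. ∎

In particular $R(v)\le R(u)$, and the source of a one-way arrow is not a leaf.

From now on $\dim W\le2$, so depth $n$ is thin. Its vertices have size at most $S-r_1<1.35$. Hence $R(v)<1.57$ as long as the depths are thin. A multiple edge to a child requires $R(v)\ge4/\delta$. Thus *a non-thin vertex of least depth has two distinct prefixes and two distinct suffixes.*

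**Lemma 4.3.** If the graphs are finite and everywhere thin, there is no 4-cycle of one-way arrows.

*Proof.* Given such a cycle $(v_i)$, choose $y_i$ with prefix $v_i$ and suffix $v_{i+1}$. Then $(y_i)$ is such a cycle at the next depth. ∎

**Lemma 4.4.** Suppose each graph has a depth $n$ vertex called $L$, and one or both have another called $s$. Suppose depth $n+1$ is thin and consists of the words $LL,sL,Ls$, each once where its letters exist. Suppose each $s$ in these words divides the size by $\delta$, and $|LL|<|L|$ for both vertices $L$.

Then, before the first non-thin depth, the vertices past depth $n$ are the words $L^i,sL^i,L^is$ and (for $i\ge2$) $sL^is$. Each occurs once, provided $L^i$ and the required letters $s$ exist. Each $s$ divides the size by $\delta$.

A non-thin vertex of least depth has prefixes $L^k,sL^{k-1}$ and suffixes $L^k,L^{k-1}s$, with $k\ge3$. It is a leaf and is the only child of $sL^{k-1}$.

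*Proof.* Induct on the word length $k$. Words ending in $s$ are leaves, and words beginning with $s$ are not suffixes. So only $v\in\{L^k,sL^{k-1}\}$ and $w\in\{L^k,L^{k-1}s\}$ matter.

Unless both are $L^k$, we have $m(w,v)=0$. Lemma 4.2(a) then gives $m(v,w)=1$, except that $m(sL,Ls)=0$. This describes a non-thin child $y$. It is a leaf because $yX\subset X(L^{k-1}s)X=XL^{k-1}$.

If the next depth is thin, Lemma 4.2(c) gives the sizes. The word $L^{k+1}$ occurs equally often in both graphs. In one graph it has a one-way arrow to $L^ks$, so each occurrence has ratio at least $r_2>\frac12$. These ratios sum to less than 1 by Lemma 4.2(c), so there is at most one occurrence. ∎

### 4.2 The branch matrix

Let $P_i\in\Gamma_+$ and $Q_j\in\Gamma_-$ be the vertices of depth $n$, of sizes $p_i,\check p_j$. For odd $n$ we take $Q_i=\bar P_i$. Following Snyder's rotational approach [Sn], set
$$U_{ij}=\operatorname{Tr}(F(P_i)Q_j)\big/\sqrt{d(P_i)d(Q_j)}.$$
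Under $1-z$, the projections $P_i\otimes1$ and $1\otimes Q_j$ are single copies of $f^{(n-1)}$, whose isometries have inner product $U_{ij}$. Therefore
$$t_{ij}:=t(P_i,Q_j)=t(Q_j,P_i)=p_i\check p_j-|U_{ij}|^2.\tag{4.1}$$
The matrix $U$ represents $x\mapsto f^{(n)}F(x)f^{(n)}$. This map is the isometry $F$ on $W$, and it multiplies $f^{(n)}$ by $\epsilon_0=(-1)^{n-1}\epsilon$. Hence
$$\sum_jU_{ij}\sqrt{\check p_j}=\epsilon_0\sqrt{p_i},\qquad\sum_iU_{ij}\sqrt{p_i}=\epsilon_0\sqrt{\check p_j}.\tag{4.2}$$

Suppose $\dim W=1$. Let $e,\check e$ be the normalized components of $P_1,Q_1$ in $W$. Then $Fe=\sigma\check e$ and $F\check e=\sigma e$, with $\sigma^{2n}=1$. As $F^n$ is duality, $\sigma^n=1$ if $n$ is odd or a depth $n$ vertex is self-dual. We have
$$SU_{11}=\epsilon_0\sqrt{p_1\check p_1}+\sigma\sqrt{p_2\check p_2}.\tag{4.3}$$
Exchanging the labels in one graph changes the sign of $\sigma$. With $\chi=\sqrt{p_2\check p_2/(p_1\check p_1)}$, we obtain
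$$t_{11}=0\ \Longrightarrow\ [n](M/\chi-\chi)=(-1)^{n-1}(\sigma+\bar\sigma),\qquad S-\epsilon\le\chi\le S+\epsilon.\tag{4.4}$$
This recovers the triple point formulas of [J3, Sn, Pe]. Since $S-\epsilon>1$, diagonally opposite entries of $(t_{ij})$ cannot both vanish.

In formulas, a lowercase letter naming a depth $n$ vertex also denotes its size.

## 5. Ruling out triple points with a leaf

Assume that $\dim W=1$, depth $n+1$ is thin, and $V\in\Gamma_-$ is a leaf at depth $n$. By (4.4), $\Gamma_+$ has no such leaf. So $n$ is even, $V$ is self-dual, and $\sigma^n=1$.

The other depth $n$ vertex of $\Gamma_-$ has size $c=M/\delta$. Denote those of $\Gamma_+$ by the letters $+$ and $-$, with sizes $a_+\ge a_-$. Formula (4.4), with $\chi^2=Ma_+/a_-$, gives $a_+-a_-\le\epsilon$. The difference is $\epsilon$ if $\sigma=\pm1$, and 0 if $\sigma=\pm i$. Put
$$b_\pm=\delta a_\pm-1,\qquad T=b_++b_-=M-1,\qquad g_\pm=\delta b_\pm-c.$$
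Unless $n=4$ and $\sigma=\pm1$, we have $b_+-b_-<.105$, and so
$$b_->.9,\qquad b_+<.811c,\qquad .882<g_\pm/b_\pm<1.08,\qquad g_-<1.02b_-.\tag{5.1}$$
In the exceptional case, $[4]b_+=\delta(N-2)(N-3)/2$ and
$$b_-/c<2r_1<b_+/c<.89,\qquad 0<g_-/b_-<.8,\qquad g_+/b_+<1.19.\tag{5.2}$$

A sum of two or more ratios equals $2r_1$ or exceeds $.96$. So each of the words $c\pm$ and $\pm c$ occurs once, with size $b_\pm$.

### 5.1 The rotational eigenvalue

**Proposition 5.1.** $\sigma=\pm1$.

*Proof.* Let $G=V-\frac{[n]}{\delta[n+1]}f^{(n)}\in W$. Moving its star forward past two strands multiplies it by $\omega=\sigma^{\pm2}$, and $\omega^{n/2}=1$.

Since $V$ is a leaf, $V\otimes1=\delta VE_nV$. The single clasp expansion of $f^{(n)}$ gives
$$GE_nf^{(n)}=\sum_{k=1}^n(-1)^{n-k}\frac{[k]}{[n]}GE_n\cdots E_k.$$
Therefore, modulo TL,
$$\delta[n+1]\,GE_nG\equiv\sum_{k=-n}^{n+1}(-1)^{n+1-k}\,[\,|k|\,]\,\cup_k.\tag{5.3}$$
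Here $\cup_k$ is $G$ with a cap added in the $k$th boundary interval from the star.

Number the boundary intervals of an $(n+2)$-box modulo $2n+4$. Take three copies $A,B,C$ of $G$, and join $B$ to each of the others by $n-1$ strands. Let the free strands of $A$, $C$, $B$ lie between intervals $0$ and $n+1$, $n+1$ and $-2$, and $-2$ and $0$, respectively. Put the stars of $A,B$ at $0$ and that of $C$ at $-2$. Call this diagram $Z$.

We also need diagrams of two copies of $G$ joined by $n-2$ strands. For even $j$, let $u_j$ have the copies separated at $j$ and $j+n+2$, with both stars at $j$. Then $u_{j+n+2}=u_j$, since the stars move in opposite directions. Let $v$ have them separated at $-1$ and $n+1$, with stars at $0$ and $-2$.

Work modulo annular consequences of $\mathcal P_{n+1}$, and apply (5.3) to $A,B$. A term survives only if exactly one end of its cap is on $C$, which leaves $|k|=2$ and $k=n+1$. Alternatively, move the star of $B$ to $-2$ and apply (5.3) to $B,C$. The results are
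$$\delta[n+1]Z\equiv[n+1]\omega u_{-2}-\delta v,\qquad\delta[n+1]\omega^{-1}Z\equiv[n+1]\omega^{-1}u_0-\delta v.$$
Hence $[n+1](\omega u_{-2}-u_0)\equiv\delta(1-\omega)v$.

Suppose $\omega\ne1$. Telescope the $(n+2)/2$ rotations of this relation, using $\omega^{(n+2)/2}=\omega$ and $\|v\|=\|u_0\|$. The low weight part $u$ of $u_0$ then satisfies
$$\frac{\|u\|^2}{\|u_0\|^2}\le\Big(\frac{(n+2)\delta}{2[n+1]}\Big)^2<.29.\tag{5.4}$$

On the other hand, $u_0$ is a multiple of the projection $p$ onto the unique $f^{(n-2)}\subset f^{(n+2)}$. Set $\alpha=r_{n-1}r_{n+2}<.345$ and
$$y=p-\alpha f^{(n+2)}+r_{n-1}\sum_\pm\frac{b_\pm}{g_\pm}\,z(1\otimes P_\pm\otimes1),$$
where $P_\pm$ are the projections for the letters $\pm$. The algebra $\operatorname{End}(f^{(n+1)})$ is spanned by three minimal projections, of sizes $1,b_+,b_-$. Pairing with them shows that both partial traces of $y$ vanish. So $y$ is a low weight vector. Cauchy–Schwarz and (5.1) give
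$$\frac{\|u\|^2}{\|u_0\|^2}\ge\frac{\langle y,p\rangle^2}{\|y\|^2\|p\|^2}=\frac{(1-\alpha)^2}{1-\alpha+r_{n-1}\sum b_\pm(b_\pm/g_\pm-r_{n+2})}>\frac{.655^2}{.655+.667}>.32.$$
This contradicts (5.4). ∎

Thus $b_\pm=(T\pm\delta\epsilon)/2$.

The vertices $c+$ and $c-$ have no common child. Such a child has size at least $2r_1b_-$, so $n\ge6$ by (5.2). By (5.1) it is the only child of $c-$. The other children of $c+$ then have total size $g_+-g_-=N\epsilon$, which lies in $(0,r_1b_+)$.

Let $k_\pm\in\{1,2\}$ be the number of children of $c\pm$. Lemma 4.2(a) gives
$$m(\pm c,c\mp)=1,\qquad m(\pm c,c\pm)=k_\pm.$$
So either depth $n+2$ is thin, or $+c$ and $-c$ have one common child $h$ and $k_\pm-1$ further thin children.

### 5.2 The hexagon

Suppose $h$ exists. The total dimension of the children of $+c$ exceeds that for $-c$ by $[3]$. Hence $k_+=2$.

If $k_-=1$, the extra child of $+c$ has ratio $[3]\epsilon/b_+$. This is less than $.22$ for $n\ge6$ and lies in $(.48,.51)$ for $n=4$. Both are in the gap.

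So $k_-=2$, and $n\ge6$ by (5.2). The ratio of $h$ is at most $(\delta b_--a_--r_1b_-)/T<.51$, so $h$ is a leaf. The extra children $e_\pm$ then have ratios
$$\rho_\pm=\delta-r_1-c/b_\pm.$$
For $n=6$ we get $\rho_-\in(.44,.52)$, in the gap. So $n\ge8$, and $g_+/b_+<1.04<2r_2$.

Thus one child of $c+$ is a leaf, and the other, $g'$, has size $|e_+|$. The self-dual leaf $h$ is not a suffix. Lemma 4.2(c) for $g'\to e_+$ therefore gives $\delta\rho_+-1\le\rho_+^2$. Hence $\rho_-<\rho_+\le1/q$.

So $e_-,e_+$ begin arms with $A-2$ and $B-2$ vertices, where $3\le A<B$. The dimensions of $\pm c$ differ by $[2]$, and those of $e_\pm$ differ by $[3]$. Solving, the arms end in dimensions $[B+1]/[B-A]$ and $[A+1]/[B-A]$. The equation $\rho_-=r_{A-2}$ becomes
$$[n+2][B-A]=[A+1][B+1].$$
Writing $[k]=q^{k-1}(1-q^{-2k})/(1-q^{-2})$ gives $q^{2A-n}\in(.65,1.03)$, so $n=2A$. The equation then reduces to $[B-2A-1]=0$.

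Hence $B=n+1$ and $b_+=1$. That is, $q^{2A+1}+q^{-2A-1}+\delta=2[2A]$. Dividing by $q^A+q^{-A}$ gives $(E_{A+1})$. The graph is finite, so Proposition 9.3 forces $A=4$. Then $\delta^2=\delta+3$ and
$$D=2([2]^2+[4]^2+[6]^2+[8]^2)+4[4]^2(1+[3]^2)=4120\delta+5376,$$
contradicting Lemma 9.1.

### 5.3 No hexagon

Now depth $n+2$ is thin, and $n\ge6$ by Fact 2.4. Let $\{i,j\}=\{+,-\}$.

The word $icj$ has size $b_+b_-/c$. The occurrences of $ici$ have total size $v_i=\delta b_i-a_i-b_+b_-/c<.76b_i$. So $k_i=1$ and $|cic|=g_i$.

Each $w\in\{ici,icj\}$ receives an arrow only from $cic$. So the vertices with suffix $w$ have total size $t(cic,w)<.811g_i<2r_1g_i$. Applying this to the smallest prefix of a vertex shows that depth $n+3$ is thin, with no repeated words. In $\Gamma_-$ its vertices have sizes
$$|cicj|=\frac{g_ib_j}{c}>.62,\qquad x_i:=|cici|=\delta v_i-b_i=\mu_ib_i-1,$$
where $\mu_\pm=\frac N2-2+\frac{N(1\pm\delta\epsilon)}{2M}$. We have $1.4<\mu_-<1.571$ and $b_-<1.002$, so $0<x_-<.573b_-$. The duals of these vertices are the reversed words.

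*The vertices $c{+}c{-}$ and $c{-}c{+}$ have no common child.* The children of each have total size $\gamma=g_+g_-/c$. Their own sizes add up to $\Sigma\gamma$, where $\Sigma=\sum b_i/g_i\in(1.9,2.27)$. A common child has size over $.82\gamma$, leaving no room for another child. So its ratio is $1/\Sigma$, in the gap.

*If the children of $w=cici$ are thin and $x_i<|jcic|$, then the children of $v=icic$ are thin.* Put $v'=jcic$ and $w'=cicj$. By the hypothesis and its dual, $m(w,\cdot)$ and $m(\cdot,v)$ vanish except for $m(w,v)$. The previous paragraph gives $m(w',v')=0$. By Lemma 4.2(a), children of $v$ have suffixes only in $\{w,w'\}$, and $m(v',w)=m(v',w')=1$. A non-thin child $y$ would have prefixes $v,v'$ and would account for all of $t(v',w)+t(v',w')$. Then $|y|\ge|v'|R(cic)>|v|R(v)$, which is impossible.

In that situation the occurrences of $icici$ have total size $\xi_i=\delta x_i-v_i-x_ib_j/c$. Equivalently,
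$$\delta\xi_i=(\mu_i+1)x_i-b_i.$$

Take $i=-$. The vertex $c{-}c{-}$ is the smallest at its depth and has $R<.78<2r_1$, so its children are thin. Since $\mu_-x_-<b_-$, we get $\xi_-<r_1x_-$, and hence $\xi_-=0$.

For $n\ge8$ we have $\mu_->1.48$ and $b_->.934$, which give $\xi_->0$. So $n=6$, and
$$\mu_-=\frac{N^2-5N+8}{2(N-2)},\qquad b_-=\frac{(N-2)(N-4)}{2(N-3)}.$$
Now $\xi_-=0$ becomes $N^3-8N^2+15N-4=0$, so $N\approx5.32340$. This is the index of the candidate left open in [AMP].

Take $i=+$ at this index. Then $b_+\approx1.0461$, $g_+\approx1.1165$, $\mu_+\approx1.6397$, and $x_+\approx.7152<|{-}c{+}c|\approx.815$. The children of $c{+}c{+}$ have total size less than $.54<r_1(x_++.62)$, so they are thin. But $\xi_+/x_+\approx.510$ lies in the gap. This rules out the last case of this section.

## 6. Ruling out the other thin triple points

Assume that $\dim W=1$, depth $n+1$ is thin, and depth $n$ has no leaf. By (4.4), at most one $t_{ij}$ vanishes.

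### 6.1 No overlap vanishes

Every vertex at depth $n+1$ lies on a 4-cycle of one-way arrows, such as
$$P_1Q_1\to Q_1P_2\to P_2Q_2\to Q_2P_1\to P_1Q_1.$$
So none is a leaf. In $\Gamma_+$ their ratios sum to $2\delta-1/p_1-1/p_2\le2\delta-4/S<2.368$, and the same bound holds in $\Gamma_-$. Hence each graph has exactly four, and any two ratios have mean less than $\varphi$.

A common child of $v,v'$ requires $1/R(v)+1/R(v')\le\delta$. As a function of the ratio, $1/R=\rho/(\delta\rho-1)$ is convex and decreasing, with value $\delta/2$ at $\varphi$. So there is no common child, and depth $n+2$ is thin.

The 4-cycles persist to that depth, so all four ratios are at least $r_3$. A vertex with two children would make their sum exceed $3r_3+.744>2.43$. Both graphs are therefore stable at depth $n+1$. This contradicts Fact 2.2 and Lemma 4.3.

### 6.2 One overlap vanishes

Name the depth $n$ vertices $s,l\in\Gamma_+$ and $\check s,\check l\in\Gamma_-$, with $t(s,\check s)=0$. The words $\check ls$ and $l\check s$ have total ratios
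$$\rho=(\delta s-1)/\check l,\qquad\check\rho=(\delta\check s-1)/l.$$
Each equals $r_1$ or is at least $r_2$, and they are equal for odd $n$. Solving gives
$$\frac1{\check l}=\frac{N-\rho\check\rho}{M(\delta-\check\rho)},\qquad\frac1l=\frac{N-\rho\check\rho}{M(\delta-\rho)},\qquad\frac{\delta^2}{\chi^2}=\Big(\frac1{\check l}+\rho\Big)\Big(\frac1l+\check\rho\Big).$$
Both factors on the right increase with $\rho$ and $\check\rho$, which are less than $1.57$. Assume $\rho\ge\check\rho$.

**The case $\rho\ge r_2$.** For $n\ge4$ we get $\delta/\chi>1.40$. If also $\check\rho\ge r_2$, then $\delta/\chi\ge r_2(1+N/M)$, which exceeds $1.44$ for $n=3$ and $1.46$ for $n\ge4$.

However, $\delta/(S-\epsilon)$ is less than $1.45$, $1.41$, $1.39$ for $n=4$, $n=5$, $n\ge6$ respectively. So $n=3$, or $n=4$ and $\check\rho=r_1$. In both cases $\sigma^n=1$, and (4.4) gives $\chi=S-\epsilon$ or $\chi\ge\sqrt M>\delta/1.35$. Thus $\chi=S-\epsilon$.

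For $n=3$ this gives $d(l)=\delta(\delta^2-\delta-1)<[4]$ and $\rho=1-1/\delta\in(r_2,1/q)$. Lemma 4.1(c) gives an arm with at least three vertices, ending in a dimension less than 1.

For $n=4$, put $\tau=\rho/\delta$ and $\kappa=\chi/\delta=(N-3)/(N-2)$. Then
$$\Big(\frac{N-\tau}{(N-1)^2}+\tau\kappa\Big)\Big(\frac{N-\tau}{(N-1)(1-\tau)}+\kappa\Big)=1.$$
The left side increases with $\tau$. It is less than $.993$ at $\tau=4/17$ and more than $1.001$ at $\tau=1/4$. So again $\rho\in(r_2,1/q)$, and an arm ends in dimension $\check l\,[4]/[k+1]$ with $k\ge3$. As $1<\check l<1.35$, this violates Fact 2.1.

**The case $\rho=\check\rho=r_1$.** Here $l=\check l=\delta M/(N+1)<1.132$. The word $l\check l$ has total ratio $\delta-r_1-1/l<1$ and a one-way arrow to $\check ls$, so it occurs once. Lemma 4.4 applies, and the sizes $x_k=|L^k|$ obey
$$x_0=1,\qquad x_1=l,\qquad x_{k+1}=(\delta-r_1)x_k-x_{k-1}.$$
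With $Y=1+S/\delta$, formula (4.4) reads
$$[n]\big(Y+(N+1)/Y-N\big)=(-1)^{n-1}(\sigma+\bar\sigma),\qquad\sigma^n=1.$$
The left side exceeds $2.2$ for $n\ge8$. For $n=3,\dots,7$ it decreases in $N$, with values in
$$(.06,.25),\quad(.22,.53),\quad(.45,.97),\quad(.81,1.69),\quad(1.43,2.90)$$
respectively. This leaves three solutions. Put $\theta_k=(x_{k+1}-x_{k-1}/N)/x_k$.

| $n$ | right side | $N$ | $\theta_3$ | $\theta_4$ | $x_5/x_4$ |
|---|---|---|---|---|---|
| 5 | $2\cos(2\pi/5)$ | 5.30706 | .418 | .036 | .33 |
| 6 | 1 | 5.31664 | .431 | .069 | .35 |
| 7 | 2 | $\frac12(7+\sqrt{13})$ | .404 | 0 | .30 |

The last column is in the gap, so the non-thin vertex of Lemma 4.4 occurs with $k=3$ or $4$. The other children of $L^k$ then have total ratio $\theta_k$. As $r_1>.433$, only $n=7$, $k=4$ survives.

That graph is finite. Its odd vertices have dimensions
$$\delta,\ 2\delta+3,\ 6\delta+9,\ 7\delta+9,\ 12\delta+15,\ 9\delta+12,\ 5\delta+6,\ 5\delta+6,\ 4\delta+6.$$
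So $D=3(457\delta+597)$, contradicting Lemma 9.1.

## 7. Ruling out quadruple points

Let $\dim W=2$. A non-thin vertex $y$ at depth $n+1$ would satisfy $\delta|y|\ge2(1+|y|)/\delta$. Then $2|y|\ge1.2>M-2$, which is impossible. So depth $n+1$ is thin.

### 7.1 A vertex with two children

Suppose a depth $n$ vertex $c\in\Gamma_-$ has at least two children, so $c\ge\varphi$.

If $n=3$, depth 3 has no leaf, because $[3]/\delta$ lies strictly between $2\cos\frac\pi8$ and $2\cos\frac\pi9$. The children of $c$ have dimension at least $[3]/(N-2)>1$, hence at least $\sqrt2$. But $[5]-2[3]\le43/9<2+2\sqrt2$.

So $n\ge4$ and $S<1.7465$. The numbers
$$\varphi+2r_2,\qquad2\varphi+r_1,\qquad\delta/(N-3)+2r_1$$
all exceed $S$. Hence $c$ has exactly two children, a second depth $n$ vertex $V$ is a leaf, and the third, $c'$, has at most one child.

If both children of $c$ had suffix $P_1$, then $p_1=c$ and (4.1) would give $\delta c-1\le c^2$. This is false, as $1/q<c<q$. So the suffixes are $P_1$ and $P_2$.

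Suppose $c'$ has a child with suffix $P_1$. The one-way arrows $cP_1\to P_1c'$ and $P_1c\to cP_2$ give $c,p_1>.744$. Then $c'\ge(1+r_1p_1)/\delta>.572$, and $c+c'+r_1>1.749>S$. The same applies to $P_2$.

So no $P_i$ has two children, which forces $n$ to be even.

**The vertex $c'$ has a child.** Its suffix is $P_3$, and $p_3=c'$. By (4.1) and Lemma 4.1(c), $p_3=r_j$ with $j\ge2$, and the corresponding entry of $U$ has modulus $1/[j+1]$. Row $P_3$ of (4.2) gives
$$2/[4]=\varphi-r_1\le c-r_1\le\epsilon+1/[j+1].$$
If $j\ge3$, equality holds throughout, and $S=r_1+\varphi+r_3$ gives $N=3+\sqrt5$. If $j=2$, then $c-r_1>.292$, so $\epsilon>.056$ and $n=4$. The arm then ends in dimension $[4]/[3]\in(1.75,1.78)$, violating Fact 2.1.

So $c'$ and $P_3$ are leaves, and $c=S-2r_1\in(.8317,.8805)$. Put $b_i=|cP_i|=\delta p_i-1$, with $b_1\ge b_2$. Then $b_1+b_2=\delta c-1$.

**The vertex $cP_2$ is not a leaf.** Then $b_1/c\le\delta-1/c-r_2<\varphi$, so $\Gamma_-$ is stable at depth $n+1$. Lemma 4.2(a) gives $m(P_ic,cP_j)=1$ for all $i,j\le2$.

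A common child of $P_1c$ and $P_2c$ would be their only child, forcing $b_1=b_2$. Its ratio would be $\frac12(\delta-r_1)-r_1/(M-2)\in(.44,.52)$, in the gap.

So depth $n+2$ is thin, and it contains the one-way cycle
$$P_1cP_2\to cP_2c\to P_2cP_1\to cP_1c\to P_1cP_2.$$
Hence $b_2\ge r_3c$ and $b_1<.611c$. The vertices $cP_ic$ have ratio $\delta-c/b_i<.68$, so $\Gamma_-$ is also stable at depth $n+2$. This contradicts Fact 2.2 and Lemma 4.3.

**The vertex $cP_2$ is a leaf.** This case includes the weed displayed in [AMP, §3.1]. Put $\gamma=b_2=c/\delta\in(.363,.382)$. By (4.1), the entries of column $c$ in rows $P_1,P_2$ have squared moduli
$$C=1-(N-1)\gamma(1-\gamma)\quad\text{and}\quad\gamma^2.$$
The triangle inequality in (4.2) gives
$$1\le\sqrt{(N-1)C}+\sqrt{\gamma(1+\gamma)}+\delta\epsilon.\tag{7.1}$$

The condition $C\ge0$ has two consequences. First, $N<5.3$, since otherwise $\gamma>.3702$. So for $n\ge8$ we have $\gamma<.371$, and the middle term of (7.1) is less than $.7132$. Second, $b_1/c<\varphi$. Otherwise $\gamma\ge(N-2)/(N^2-4N+2)$, and $C\le-(N^2-6N+4)/(N^2-4N+2)^2<0$.

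Apply Lemma 4.4 with $L=c,P_1$ and $s=P_2$. A first non-thin vertex can only lie in $\Gamma_+$, with $k$ even. The word $L^k\in\Gamma_-$ has ratio at most $b_1/c<\varphi$, so $m(L^k,L^k)=1$, and both graphs end at that depth.

In all cases, the branch of $\Gamma_-$ at $c$ is therefore a finite path $x_1=c,x_2,\dots,x_{2i+1+j}$, with $j\in\{0,1,2\}$ and extra leaves at $x_1,x_3,\dots,x_{2i+1}$. If $j\le1$ and $i\ge1$, the vertex $sL^{2i+1}s$ exists and has dimension $d(x_{2i+1})/N$.

Compute $c$ from the far end of this branch. If $i=0$, or $i=1$ and $j\le1$, then $c<.817$, which is too small.

For $(i,j)=(1,2)$ we get
$$c=\frac{\delta(N^2-4N+2)}{N^3-6N^2+9N-3}<.8322,$$
whereas $S-2r_1>.8336$ for $n\le6$. For $n\ge10$, the right side of (7.1) is less than $.271+.7132+.0124<1$. For $n=8$, the equation $c=S-2r_1$ says that $N-2$ is a root of
$$x^7-2x^6-8x^5+8x^4+19x^3-7x^2-13x-1.$$
This polynomial is irreducible modulo 2. Modulo 3 it has exactly one root, which is simple. So $\mathbb Q(N)$ is not Galois.

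Finally let $i\ge2$. Comparison with $(i,j)=(2,0)$ gives
$$\gamma\ge\frac{N^2-5N+5}{(N-1)(N-2)(N-4)},\qquad\sqrt{(N-1)C}\le\frac1{(N-2)(N-4)}<.247.$$
For $n\ge8$ we have $\delta\epsilon<.036$, and (7.1) fails. So $n\in\{4,6\}$, and $d(c)$ is $N^2-5N+5$ or $N^3-7N^2+14N-7$.

For $i=2$ and $j=0,1,2$, there is a vertex of dimension
$$\frac{d(c)}{N(N^2-5N+5)},\qquad\frac{d(c)}{N(N^2-6N+8)},\qquad\frac{d(c)}{N^3-7N^2+13N-5}$$
respectively, namely $sL^5s$ or $x_7$. These are less than 1, except the last when $n=6$, which lies in $(1.19,1.22)$. For larger $i$ the corresponding dimensions are smaller by a factor of at least $N-4>1.25$, since $|x_{k-2}|=(N-3)|x_k|-|x_{k+2}|$ along the branch. All of them violate Fact 2.1.

### 7.2 Ruling out 4-spokes

Both graphs are now stable at depth $n$. Lemma 4.2(a) matches their depth $n$ vertices with children, preserving dimensions. So they are the same finite 4-spoke.

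The initial arm is a longest one, of length $k=n-1$, and $\delta=\sum r_j$ over the arm lengths $j$. In our range every arm has length at least 2, and $n\ge4$.

If two arms have length $b-1$, then $b\mid n$. Indeed, $2\cos(\pi/b)$ is an eigenvalue, and all its eigenvectors vanish at the centre. The coefficient of $1$ is a faithful trace on the fusion algebra, so some eigenvector is nonzero at the basepoint. Thus $[n]$ vanishes at this eigenvalue.

We go through the list in Fact 2.5.

- **Arms $(j,j+1,j+1,j+i)$, $i=2,3$.** These violate $b\mid n$.
- **Arms $(j,j+1,j+2,j+i)$, $i=2,3$.** An arm ends in dimension $1/r_k\in(1.70,1.78)$, which must be $\sqrt3$. Then $\delta=r_{k-1}+3r_k$, although one arm has length $k-2$.
- **Arms $(j,j+1,j+2,j+4)$.** An arm ends in an even vertex $y$ of dimension $[n]/[n-2]\in(2.9,3.1)$. The only even vertices of dimension less than $d(y)^2$ are $1,y,f^{(2)}$. As $yX$ is simple, $\bar yy$ does not contain $f^{(2)}$. So $d(y)-1/d(y)$ is an integer, which is false.
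- **Arms $(k,k,k,k)$.** Then $(E_n)$ holds. Proposition 9.3 leaves $n=5$, where $D=4(17\delta+24)$ contradicts Lemma 9.1.
- **Arms $(j,j,k,k)$, $j<k$.** Here $j\ge3$, and Proposition 9.4 applies.

There remain the arms $(k,k,k,j)$ with $j\in\{k-1,k-2\}$. Let $P_1,P_2$ lie on the long arms, with size $p>p_3$. The ends of the three long arms form a group of order 3, so duality exchanges the two nontrivial ends. Their words have length $n-1$ and alternate between matched letters.

If $n$ is even, it follows that $\bar P_1=P_2$, and likewise $\bar Q_1=Q_2$. The $F^n$-fixed line in $W$ is then spanned by the component of $P_3$, or of $Q_3$. So $F$ maps one component to a multiple of the other. Hence $|U_{31}|\le(1+\epsilon)\sqrt{pp_3}/S<\sqrt{pp_3}$, contradicting $t_{31}=0$.

If $n$ is odd, $P_1$ is matched with $Q_2$, and $P_2$ with $Q_1$. So $|U_{12}|=|U_{21}|=\epsilon$ and $|U_{33}|=1/[j+1]$. By (4.2),
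$$\operatorname{tr}U-\epsilon=(1-p_3/p)\epsilon-U_{12}-U_{21}+(1+p_3/p)U_{33}.$$
The left side is the trace of $F^{1-n}$ on $W$, a sum of two $n$th roots of unity. Therefore
$$2\sin(\pi/2n)\le3/[n]+2/[j+1].$$
For odd $n\ge5$ this leaves only $(4,4,4,2)$, whose index is $3+\sqrt5$. So $\dim W\ne2$.

## 8. Diamonds

Let $\dim W=1$, and suppose $y\in\Gamma_+$ is a common child of $P_1$ and $P_2$. We use the following consequence of the jellyfish algorithm [BP].

**Lemma 8.1.** Suppose $\mathcal P,\mathcal P'$ have the same index and their graph pairs are stable at depth $k$, past the branch. Then trace-preserving $*$-isomorphisms $\alpha:\mathcal P_{k,\pm}\to\mathcal P'_{k,\pm}$ which fix TL and commute with $F$ extend to an isomorphism of planar algebras.

*Proof.* By stability, $\mathcal P_k$ generates $\mathcal P$, and each $x\in\mathcal P_k$ satisfies a relation $1\otimes x=y_0+\sum y_iE_kw_i$ with $y_i,w_i\in\mathcal P_k$. Inner products between these terms are computed by products, rotations and traces in $\mathcal P_k$. For example, the three boxes in $\operatorname{Tr}((1\otimes x)yE_kw)$ are pairwise joined by $k$ parallel strands. So $\alpha$ preserves the relations.

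These relations reduce any closed diagram to traces of words in $\mathcal P_k$ and Jones projections, which are evaluated by conditional expectations. Thus $\alpha$ preserves all closed diagrams. ∎

Since $|y|\ge r_1S$, the other vertices of $\Gamma_+$ at depth $n+1$ have total size at most $(\delta-2r_1)S-2<.57$. Each has size at least $(1+|y|)/(N-1)>.4$. So there is at most one.

### 8.1 No other vertex

Here all $p_i,\check p_j$ equal $S/2$, and all $m(Q_j,P_i)$ equal 1. So $\Gamma_-$ has either the same diamond or four thin vertices at depth $n+1$.

In the second case $n$ is odd. The ratio of $y$ is $\delta/2-1/S<.6$, so it has at most one child. By duality, at least two of the four thin vertices are leaves, of size $S/2\delta$. But (4.1) and (4.3) give $t_{ij}\ge\frac14(S^2-(1+\epsilon)^2)>S/2\delta$. The last inequality reads $(\delta-2r_1)S>2+2\epsilon$. For $n=3$ it says $N>3+\sqrt5$, and for $n\ge4$ it is immediate.

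So both graphs are diamonds, stable at depth $n+1$. The algebra $\mathcal P_{n+1}$ consists of TL blocks, a block $M_2(\mathbb C)$ for $y$, and $\operatorname{End}(\mathcal K)$. Here $\mathcal K=\operatorname{Hom}(f^{(n-1)},X^{\otimes n+1})$ is the sum of an $n$-dimensional TL subspace and a copy of $W$.

Since $e^2$ and $\check e^2$ are multiples of $f^{(n)}$, the elements $e\otimes1$ and $1\otimes\check e$ map each summand of $\mathcal K$ into the other. They are also traceless and self-adjoint in $M_2(\mathbb C)$. Let $u$ be $-1$ on $W\subset\mathcal K$, a symmetry anticommuting with both elements in $M_2(\mathbb C)$, and $1$ elsewhere.

Then $\operatorname{Ad}u$ fixes TL and negates the annular consequences of $W$. These span a space of dimension $2n+2$ [J2], which is the whole $(-1)$-eigenspace. So $\operatorname{Ad}u$ commutes with $F$, and it extends to an automorphism of $\mathcal P$. Its fixed points form a subfactor planar algebra of index $N$, with $n$ increased by one and $\dim W=2$. This contradicts §7.

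### 8.2 One other vertex

Let it be a child $y'$ of $P_2$, with ratio $\rho$. Then $y$ is a leaf, since $(\delta-2r_2)S-2<.4$. The eigenvalue equations give
$$\frac1{r_1+r_n}=r_1+\frac1{\delta-\rho}.$$
The left side exceeds $.977$. It is less than $.995$ for $n\ge4$ and less than $1.0041$ for $n=3$. The right side is less than $.976$ for $\rho=r_1$, more than $.9959$ for $\rho\ge r_2$, and more than $1.0055$ for $\rho\ge r_3$.

By Lemma 4.1(c), $n=3$ and $\rho=r_2$. Then $r_1+r_3=1$, so $\delta^2=\delta+3$.

The graph ends in an odd vertex $w$ of dimension 1, at depth 5. Hence $X\cong\eta\otimes w$ with $\eta=y'$. So $\mathcal P$ is the planar algebra of $\eta$, in a fusion category with simple objects $1,\eta,\nu,\mu$ of dimensions $1,\delta,\delta+1,\delta+2$. These are self-dual, and
$$\eta^2=1+\mu,\qquad\eta^3=2\eta+\nu+\mu,\qquad P_1\cong\nu,\quad P_2\cong\mu.$$
In particular $\mathcal P$ is self-dual. The object $\eta\in\mathcal H_1$ generates an irreducible finite depth planar algebra of this index, so this case occurs.

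**Proposition 8.2.** There is only one such planar algebra.

*Proof.* We first show that $\sigma=1$. The space $\operatorname{Hom}(1,\eta^5)$ is spanned by one vector $\tau$. Being one-dimensional, it carries no quaternionic structure, so $\eta$ is symmetrically self-dual. Rotation multiplies $\tau$ by a fifth root of unity.

The projection $P_2$ is a multiple of two copies of $\tau$ joined by two strands. So $\operatorname{Tr}(F(P_2)P_2)$ is a tetrahedron labelled by $\tau$, whose pairs of opposite edges carry $2,2,1$ strands. This diagram is isotopic to its mirror image, apart from the stars. Thus $U_{22}/\overline{U_{22}}$ is a fifth root of unity.

By (4.3), $U_{22}$ is a positive multiple of $1+\sigma(\delta+1)$, where $\sigma^3=1$. The field $\mathbb Q(\sqrt{13},\sqrt{-3})$ has no nontrivial fifth root of unity. So $U_{22}$ is real and $\sigma=1$.

The action of $e\otimes1$ and $1\otimes\check e$ on $\mathcal K$ is now determined. The depth 4 part of $\mathcal P_4$ is $M_2(\mathbb C)\oplus\mathbb C$. There, $P=P_1\otimes1$ and $Q=1\otimes Q_1$ are rank one projections in $M_2(\mathbb C)$, with $0<t_{11}\approx.145<|y|$. So their angle is determined, and $1,P,Q,PQ,QP$ span this part.

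Any two of our planar algebras therefore have isomorphic algebras $\mathcal P_{4,\pm}$, by isomorphisms matching TL, $e\otimes1$ and $1\otimes\check e$. These algebras are spanned by TL, annular consequences of $W$, and diagrams of two generators joined by two strands.

The last diagrams have four rotational positions, three of which are products in the algebra. Any two can be rotated simultaneously into those three positions. So all inner products in this rotation-invariant spanning set are determined, and the isomorphisms commute with $F$. Lemma 8.1 with $k=4$ completes the proof. ∎

## 9. Cyclotomicity and formal codegrees

For earlier uses of cyclotomicity on families of graphs, see [AY, CMS, CG].

**Lemma 9.1.** Let $\delta^2=\delta+3$. If $x,y\in\mathbb Z$ with $3\mid y$ and $3\nmid x$, then $3^k(x\delta+y)$ is not a d-number.

*Proof.* Of the conjugate primes $\delta$ and $1-\delta$ above 3, only the first divides $x\delta+y$. ∎

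Now let $a=mb$ with $b\ge4$. The 4-spoke with arms $(b-1,b-1,a-1,a-1)$ has characteristic polynomial $\pm[a][b]^2H$, where
$$H(\delta)=\delta[a]-2[a+b]/[b].$$
The polynomial $H$ has degree $a$ and is coprime to $[a]$, so its roots are simple. By interlacing, only one root exceeds 2. Let $\Pi$ be the minimal polynomial of its square $N$, and put $d=\deg\Pi$. In this section $z=q^2$, and $v$ is a 2-adic valuation with $v(2)=1$.

**Lemma 9.2.** A root of $H$ which is not a root of $\Pi(\delta^2)$ satisfies $z^m=-1$ and $z^{b-1}=1$.

*Proof.* By Kronecker's theorem $z$ is a root of unity, and $z^a\ne1$. If $z=-1$, then $a$ is odd and the claim holds. Otherwise $v(1+z)=v(1-z)$, and $H=0$ reads
$$2(1-z^{a+b})(1-z)=(1+z)(1-z^a)(1-z^b).$$
So $z^{a+b}\ne1$, and $v(1-z^a)+v(1-z^b)=1+v(1-z^{a+b})$.

If neither $z^a$ nor $z^b$ is $-1$, both must be $\pm i$. Then $z^{a+b}=-1$ and the valuations disagree. Since $z^b=-1$ implies $z^a=-1$, we conclude that $z^a=-1$. The equation now gives $z^b=z$. ∎

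**Proposition 9.3.** If $(E_a)$ holds with $a\ge6$, then $K=\mathbb Q(N)$ is not abelian.

*Proof.* Suppose it is. Lemma 9.2 with $m=1$ gives $d=\lfloor a/2\rfloor$ and
$$\Phi:=z^{a+1}-3z^a+3z-1=(z-1)(z+1)^{a-2d}z^d\,\Pi(z+2+z^{-1}).$$
We also have
$$z(z-3)\Phi'-((a+1)z-3a)\Phi=-3az^2+(10a-8)z-3a.$$

Let $p$ be an odd prime modulo which the right side is nonzero. Then $\Phi$ has at least $a-1$ distinct roots modulo $p$. If $p$ ramified in $K$, every root of $\Pi$ modulo $p$ would be multiple, and $\Phi$ would have at most $a+1-d$ distinct roots. As $d\ge3$, the prime $p$ is unramified.

The only other odd case is $p=3$ with $3^s\,\|\,a+1$, $s\ge1$. Then $\Phi\equiv z^{a+1}-1$, so $\Pi$ has a factor over $\mathbb Z_3$ of degree $(3^s-1)/2$ whose roots reduce to 4. If $s=1$, the prime 3 splits. If $s\ge2$, then $3\,\|\,\Pi(4)=(4-2a)/2^{a-2d}$, and this factor is Eisenstein in $N-4$. That is impossible, since a tame ramification index of an abelian extension of $\mathbb Q_3$ divides 2.

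So only 2 ramifies. By Kronecker–Weber, $d$ is a power of 2 and $K=\mathbb Q(\zeta_{4d})^+$. Hence $\Pi$ is a power of a linear polynomial modulo 2. Since $\Phi\equiv(z+1)(z^a+1)$, this forces $a=2d$.

Then $N-4$ has norm $\pm4(d-1)$. Every odd ideal of $K$ has norm $\pm1$ modulo $4d$, so $d-1\equiv\pm1\pmod{4d}$. This is false for $d\ge3$. ∎

**Proposition 9.4.** If $m\ge2$, the 4-spoke above is not a principal graph.

*Proof.* Put $u=[a]/[b]$ and $\varpi=4\sin^2(\pi/a)$. The algebraic integers $u$ and $[a+b]/[b]$ are coprime, so $H=0$ gives $u\mid2$. Summing the identity $(N-4)\sum_{i<k}[i]^2=2[k]^2-\delta[k][k-1]-2k$ over the arms gives
$$(N-4)D=2\big(u^2([b]^2-b)-a\big).$$
The eigenvalue $2\cos(\pi/a)$ is simple, with eigenvector supported on the long arms. Its weight in Fact 2.3 is $\varpi/2a$. Therefore
$$a\mid\varpi u^2([b]^2-b).\tag{9.1}$$

*Suppose $b$ is odd.* Then $b\mid\varpi[b]^2$. The resultant of $H$ and $[b]$ is $\pm(2m+2)^{b-1}$. If $a$ is a prime power, $[b]$ is therefore coprime to $b$, and $b\mid\varpi$, which is false. Otherwise $\varpi$ is a unit, so $b^d\mid(m+1)^{b-1}$. Lemma 9.2 gives $2d\ge a-m=m(b-1)$. Hence $b^m\le(m+1)^2$, which is false for $b\ge5$.

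*Suppose $b$ is even and $a=2^sa'$, with $a'>1$ odd.* By Lemma 9.2, $H=-\Pi(\delta^2)$. Modulo 2 we have $z^{a/2}H\equiv z^a+1$. So $0$ is a root of $\Pi$ modulo 2 of multiplicity $2^{s-1}$, and some prime above 2 has ramification index at most $2^{s-1}$.

Now take a root at which $z$ reduces to a primitive $a'$th root of unity. There $\delta$ and $1-z$ are units. So is $[a+b]/[b]$: up to a unit it reduces to 1, or to $m+1$ when $a'\mid b$, in which case $m$ is even. Thus $v(1-z^a)=1$, and $[a']\in\mathbb Q(N)$ has valuation $2^{-s}$. The ramification indices differ, so $\mathbb Q(N)$ is not Galois.

*Suppose $a$ is a power of 2.* Then $z\equiv1$, and $v(\delta u[b])=1$ with $v(\delta)>0$. So $v([b]^2)<2\le v(b)$. The right side of (9.1) has valuation less than $2+\frac12$, whereas $v(a)\ge3$. ∎
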